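\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand\R{\mathbb{R}}
\newcommand\HH{\mathbb{H}}
\newcommand\eps{\epsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\one{\mathbf{1}}
\newcommand\Sk{\mathcal{S}}
\newcommand\Hac{\mathcal{H}_{\mathrm{ac}}}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\Ran{Ran}
\DeclareMathOperator\supp{supp}

\begin{document}

\title[Wave operators for slowly decaying potentials]{Wave operators for slowly decaying potentials on asymptotically hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
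We prove that modified wave operators exist on asymptotically hyperbolic manifolds, and on more general expanding ends, for every bounded potential of size $O(r^{-\gamma})$ with $\gamma>1/2$. Nothing is assumed about derivatives of the potential. This extends the power-decay case of a one-dimensional theorem of Christ and Kiselev to these ends, in all dimensions. The main ingredient is an averaged estimate for the spectral measure tested on WKB states. We also show that the completeness part of their theorem does not extend: for each $\gamma<1$ there is a smooth potential of size $O(r^{-\gamma})$ on $\HH^n$ whose M\o ller wave operators exist but do not fill the absolutely continuous subspace. Both thresholds are optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

Our aim is to describe the long-time behaviour of the Schr\"odinger flow on manifolds with a hyperbolic end, when the potential decays slowly and may be rough. On real hyperbolic space we identify two critical decay exponents: $1/2$ for the existence of wave operators, and $1$ for their completeness.

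\subsection{Background on slowly decaying potentials}
Consider $H=-\Delta+V$ on $\R^n$ with
\begin{equation}\label{decay}
|V(x)|\leq C(1+|x|)^{-\gamma}.
\end{equation}
We call a wave operator \emph{complete} if its range is the absolutely continuous subspace $\Hac(H)$. For $\gamma>1$ it is classical that the M\o ller wave operators exist and are complete. For $\gamma\leq1$ the free dynamics has to be modified, and the standard theory asks the derivatives of $V$ to decay faster than $V$ itself; see H\"ormander \cite{H1}.

In one dimension no such condition is needed. Deift--Killip \cite{DK} showed that $V\in L^2$ preserves the absolutely continuous spectrum. Christ--Kiselev \cite{CK} proved that modified wave operators exist and are complete when $V\in L^p$, $p<2$, which includes \eqref{decay} with $\gamma>1/2$. See Denisov--Young \cite{DY} for recent work on Jacobi matrices. For $\gamma<1/2$ the spectrum can be pure point, by Kotani--Ushiroya \cite{KU}.

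Christ and Kiselev noted in \cite{CK} that the existence of wave operators for general long-range potentials is open in higher dimensions. The corresponding question for the spectrum is Simon's $L^2$ conjecture, surveyed in \cite{D4}. The positive results that we know of in $\R^n$ or $\mathbb{Z}^n$ use additional structure. Bourgain \cite{Bo} and Rodnianski--Schlag \cite{RS} treat random potentials. Perelman \cite{P} assumes extra decay of the angular derivatives. Denisov \cite{D1,D3} treats oscillating potentials such as $V=\dv Q$, and in \cite{D3} he obtains wave operators for a wave equation. Denisov \cite{D2} also proved that the absolutely continuous spectrum of the Cayley tree is preserved under a size condition alone.

For scattering on manifolds with hyperbolic ends we refer to Isozaki--Kurylev \cite{IK} and Ito--Skibsted \cite{IS}. The latter authors prove existence and completeness of modified wave operators on a large class of ends, under decay conditions on derivatives of the long-range part of the potential. We remove these conditions for existence, and we show that they cannot be removed for completeness. The Euclidean problem is not addressed here.

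\subsection{The setting}
Let $(M,g)$ be a complete Riemannian manifold of dimension $n\geq2$ with an end $E=[1,\infty)_r\times Y_\omega$, where $Y$ is closed and $g=dr^2+g_r$ on $E$. The rest of $M$ is arbitrary; in particular, trapping is allowed. Write $\nabla'$ and $\Delta'$ for the gradient and the Laplacian of $(Y,g_r)$. Fix $\gamma\in(1/2,1)$. We assume that the sectional curvature of $E$ is bounded below and that, for some constants $c_0,\rho>0$,
\begin{equation}\label{geom}
\nabla^2r\geq c_0\,g_r,\qquad |\Delta r-2\rho|+|\nabla'\Delta r|\leq Cr^{-\gamma}\quad\text{on }E.
\end{equation}
An asymptotically hyperbolic metric $x^{-2}(dx^2+h(x))$ satisfies these conditions for small $x$, with $r=-\log x+\mathrm{const}$ and $\rho=(n-1)/2$. So do all rank one symmetric spaces of non-compact type, in polar coordinates. We study
\begin{equation}\label{H}
H=-\Delta-\rho^2+V,\qquad V\in L^\infty(M;\R),\qquad |V|\leq Cr^{-\gamma}\ \text{ on }E.
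\end{equation}

Fix a smooth positive density $d\omega$ on $Y$, and write the Riemannian volume on $E$ as $\Theta\,dr\,d\omega$. On $\HH^n$ we take $\Theta=\sinh^{n-1}r$.

\subsection{The main result about wave operators}
The phase correction is obtained by averaging the potential at unit scale on each level set of $r$ and then integrating along rays. Define
\begin{equation}\label{Phi}
q=V+\rho(\Delta r-2\rho),\quad q_1(r,\cdot)=(1-\Delta')^{-1}q(r,\cdot),\quad \Phi(r,\omega)=\int_1^rq_1(s,\omega)\,ds.
\end{equation}
For $t>0$ and $a\in L^2((0,\infty)\times Y,dk\,d\omega)$, let $U(t)a$ vanish off $E$ and be given on $E$ by
\begin{equation}\label{U}
U(t)a=(2t\,\Theta)^{-1/2}\exp\Big(\frac{ir^2}{4t}-\frac{it}{r}\Phi(r,\omega)\Big)\,a\Big(\frac r{2t},\omega\Big).
\end{equation}
Comparison dynamics of this form go back to Yafaev \cite{Y1}. In one dimension the correction reduces to the phase $(2k)^{-1}\int^{2kt}V$ of \cite{CK}.

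\begin{theorem}[Existence of wave operators]\label{thm:ex}
Let $(M,g)$ and $H$ be as above. For every $a\in L^2((0,\infty)\times Y)$ the limit
\[
\Omega a=\lim_{t\to+\infty}e^{itH}U(t)a
\]
exists in $L^2(M)$. The operator $\Omega$ is an isometry, and $e^{-isH}\Omega=\Omega e^{-isk^2}$ for all $s\in\R$. In particular, $\Ran\Omega\subset\Hac(H)$.
\end{theorem}

Complex conjugation gives the same result as $t\to-\infty$. If the integral in \eqref{Phi} converges conditionally, no modification is needed.

\begin{corollary}\label{cor}
Let $M=\HH^n$ and $H_0=-\Delta-\rho^2$. Suppose that $\Phi(r,\omega)$ has a finite limit as $r\to\infty$ for almost every $\omega$. Then the strong limit $\mathcal W=\lim_{t\to+\infty}e^{itH}e^{-itH_0}$ exists, and $\Ran\mathcal W=\Ran\Omega$.
\end{corollary}

\begin{remark}
The exponent $1/2$ cannot be lowered. For $\gamma<1/2$, regard a potential from \cite{KU} as a radial potential on $\HH^n$. On each spherical harmonic, after decoupling at $r=1$, the operator $H$ differs on $(1,\infty)$ from the half-line operator by an integrable potential. By the Birman--Kuroda theorem, $\Hac(H)=\{0\}$.
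\end{remark}

Cook's method does not apply to Theorem \ref{thm:ex}, because the error made by $U(t)$ has size $t^{-\gamma}$ and is only square integrable in time. We show that in negative curvature this error is a divergence, up to integrable terms. An Agmon type identity \cite{A} at complex energies and a contour deformation then bound its spectral density on average. The use of complex energies for potentials in divergence form is due to Denisov \cite{D1,D3}. We pass to sharp time intervals by a dyadic maximal argument of Rademacher--Menshov type; related maximal estimates are central in \cite{CK}.

\subsection{Asymptotic completeness}
For $\gamma>1$ the wave operators on $\HH^n$ are complete; see \cite{IS}. On the half-line this persists down to $\gamma>1/2$, by \cite{CK}. Our second result shows that on $\HH^n$ it fails for every $\gamma<1$.

\begin{theorem}[Failure of completeness]\label{thm:inc}
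Let $n\geq2$ and $1/2<\gamma<1$. There is a real $V\in C^\infty(\HH^n)$ with $|V|\leq C(1+r)^{-\gamma}$ such that the M\o ller wave operator $\mathcal W$ exists and $\Ran\mathcal W=\Ran\Omega$ has infinite codimension in $\Hac(H)$.
\end{theorem}

\begin{remark}
Yafaev \cite{Y2} found long-range potentials on $\R^n$ with incomplete wave operators. His additional states are confined by transversal forces. Our potential instead sorts frequencies by direction. It produces states with absolutely continuous energy distribution, for which a positive part of the flux at frequency $k$ escapes through a set of directions $\{\omega:k_\infty(\omega)=k\}$. We do not decide completeness at the endpoint $\gamma=1$.
\end{remark}

\emph{Notation.} We write $A\lesssim B$ or $A=O(B)$ if $|A|\leq CB$, with $C$ independent of the variables being estimated. Inner products are linear in the first slot, and the dot product of vectors is bilinear. The space $H^{-1}$ is the dual of $H^1(M)$. We norm $H^{\pm1}$ by $\|(H+C_0)^{\pm1/2}\cdot\|_{L^2}$, where $H+C_0\geq1$. Finally, $\chi$ is a fixed smooth nondecreasing function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

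\emph{Organization of this paper.} Section 2 gives a normal form for $H$ on the end. Section 3 contains the resolvent and spectral measure estimates, from which Theorem \ref{thm:ex} and Corollary \ref{cor} are deduced in Section 4. The potential of Theorem \ref{thm:inc} is constructed in Section 5, and that theorem is proved in Section 6.

\section{The operator on the end}

In this section we put $H$ in a normal form and compute its action on WKB states. From now on, a function $u$ on $E$ is represented by $\Theta^{1/2}u$. Accordingly, integrals over $E$ and the operator $\dv$ refer to the measure $dr\,d\omega$, so that $\dv\partial_r=0$. Gradients and lengths still refer to $g$.

\begin{proposition}\label{prop:normal}
We have $|\nabla\Phi|\lesssim r^{-\gamma}$ and $|\Phi|\lesssim r^{1-\gamma}$. There are a real vector field $Q=O(r^{-\gamma})$ and a real function $W=O(r^{-2\gamma})$ such that, in the sense of forms on the interior of $E$,
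\begin{equation}\label{normal}
H=-\dv\nabla+\partial_r\Phi+\dv Q+W.
\end{equation}
\end{proposition}

\begin{proof}
Since $\partial_rg_r=2\nabla^2r\geq2c_0g_r$, every covector $\eta$ on $Y$ satisfies $|\eta|_{g_r}\leq e^{-c_0(r-s)}|\eta|_{g_s}$ for $s\leq r$. Consequently,
\begin{equation}\label{contract}
|\nabla'f|\lesssim r^{-\gamma}\quad\Longrightarrow\quad\Big|\nabla'\int_1^rf(s,\cdot)\,ds\Big|\lesssim\int_1^re^{-c_0(r-s)}s^{-\gamma}ds\lesssim r^{-\gamma}.
\end{equation}
We have $\partial_r\log\Theta=\Delta r$. Hence \eqref{geom} and \eqref{contract} give $\frac12\nabla\log\Theta=\rho\partial_r+Z$ with $Z=O(r^{-\gamma})$. In particular, our change of representation preserves the $H^1$ norm up to constants. It transforms $-\Delta-\rho^2$ into
\[
-\dv\nabla+\dv(\rho\partial_r+Z)+|\rho\partial_r+Z|^2-\rho^2=-\dv\nabla+\dv Z+\rho(\Delta r-2\rho)+|Z|^2.
\]

By the Gauss equation and the convexity of the level sets, the Ricci curvature of $(Y,g_r)$ is bounded below uniformly in $r$. The reverse Poincar\'e inequality for the heat semigroup \cite[Theorem 4.7.2]{BGL} therefore gives
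\[
\|\nabla'e^{s\Delta'}f\|_{L^\infty}\lesssim(1+s^{-1/2})\|f\|_{L^\infty}.
\]
As $q_1=\int_0^\infty e^{-s}e^{s\Delta'}q\,ds$, it follows that $|q_1|+|\nabla'q_1|\lesssim r^{-\gamma}$. Together with \eqref{contract}, this proves the bounds for $\Phi$. Finally,
\[
q=q_1-\Delta'q_1=\partial_r\Phi-\dv\nabla'q_1-\nabla'\log\Theta\cdot\nabla'q_1.
\]
Thus \eqref{normal} holds with $Q=Z-\nabla'q_1$ and $W=|Z|^2-\nabla'\log\Theta\cdot\nabla'q_1$.
\end{proof}

For complex $k\neq0$, put
\[
\psi_k=kr-\frac{\Phi}{2k}.
\]
By a \emph{source} we mean a pair $G=(G_0,G_1)$ of a function and a vector field, both supported in $\{r\geq2\}$. We define
\begin{equation}\label{Sk}
\Sk_kG=e^{i\psi_k}(G_0+\dv G_1)=\dv(e^{i\psi_k}G_1)+e^{i\psi_k}(G_0-i\nabla\psi_k\cdot G_1)
\end{equation}
and
\[
\|G\|_*^2=\int_E\big(r^{2\gamma}|G_0|^2+|G_1|^2\big).
\]

\begin{lemma}\label{lem:wkb}
Let $h=\chi(r-2)h_0(\omega)$ with $h_0\in C^\infty(Y)$. Then
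\[
(H-k^2)(e^{i\psi_k}h)=\sum_{m=-2}^1k^m\Sk_kG^m,
\]
where the sources $G^m$ are independent of $k$ and satisfy $G^m_0=O(r^{-2\gamma})$ and $G^m_1=O(r^{-\gamma})$.
\end{lemma}

\begin{proof}
We have $\nabla\psi_k\cdot\nabla\psi_k=k^2-\partial_r\Phi+|\nabla\Phi|^2/4k^2$. By \eqref{normal}, the left side is therefore $e^{i\psi_k}$ times
\[
\dv\Big(hQ-\nabla h+\frac{ih}{2k}\nabla\Phi\Big)+\Big(W+\frac{|\nabla\Phi|^2}{4k^2}\Big)h+\Big(\frac{i\nabla\Phi}{2k}-Q-2ik\partial_r\Big)\cdot\nabla h.
\]
It remains to note that $|\nabla h|\lesssim e^{-c_0r}$.
\end{proof}

\section{Resolvent estimate and spectral measure estimate}

In this section we bound the spectral density of $H$ on the states $\Sk_kG$, on average over $k$. Throughout, $I=[\alpha,\beta]\subset(0,\infty)$ is a compact interval, and $G$ is a compactly supported source with $\|G\|_*<\infty$. The implicit constants may depend on $I$, but not on $G$ or its support.

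\subsection{Resolvent estimate at complex energies}
For $\im k>0$ the state $\Sk_{\bar k}G$ carries an exponentially growing factor. The resolvent compensates for it exactly.

\begin{proposition}\label{prop:res}
If $\re k\in I$ and $0<\sigma=\im k\leq1$, then
\[
\big|\la(H-k^2)^{-1}\Sk_kG,\Sk_{\bar k}G\ra\big|\lesssim\sigma^{-2}\|G\|_*^2.
\]
\end{proposition}

\begin{proof}
Put $f=\Sk_kG$, $u=(H-k^2)^{-1}f$, and $v=e^{-i\psi_k}u$ on $E$. We have $|e^{i\psi_k}|=e^{-\sigma S_0}$, where $S_0=r+\Phi/(2|k|^2)$ is bounded below. By \eqref{Sk} and the spectral theorem,
\begin{equation}\label{trivial}
\|u\|_{H^1}\lesssim\sigma^{-1}\|f\|_{H^{-1}}\lesssim\sigma^{-1}\|G\|_*.
\end{equation}
Since $\overline{\psi_{\bar k}}=\psi_k$, we have $\la u,\Sk_{\bar k}G\ra=\la v,G_0+\dv G_1\ra$. Choose $R_1$ with $\supp G\subset\{r\leq R_1\}$. It suffices to prove that
\begin{equation}\label{goal}
\int_{2\leq r\leq R_1}\big(|\nabla v|^2+r^{-2\gamma}|v|^2\big)\lesssim\sigma^{-4}\|G\|_*^2
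\end{equation}
uniformly in $R_1$.

Let $w\in H^1$ be supported in the interior of $E$, and let $S$ be real, bounded and Lipschitz. Write $Dw=\nabla w-Qw$ and $q_2=\partial_r\Phi+W-|Q|^2$. By \eqref{normal},
\[
\la(H-k^2)w,e^{2\sigma S}w\ra=\int e^{2\sigma S}\big(|Dw|^2+2\sigma\bar w\,\nabla S\cdot Dw+(q_2-k^2)|w|^2\big).
\]
Multiply by $\bar k$, take imaginary parts, and complete the square. This gives
\begin{equation}\label{agmon}
\begin{split}
-\sigma^{-1}&\im\big(\bar k\la(H-k^2)w,e^{2\sigma S}w\ra\big)\\
&=\int e^{2\sigma S}\Big(|Dw-ikw\nabla S|^2+\big(q_2+|k|^2-|k|^2|\nabla S|^2\big)|w|^2\Big).
\end{split}
\end{equation}

We choose
\[
S=\min(S_1,\nu),\qquad S_1=S_0-K\int_1^rs^{-2\gamma}ds,
\]
with large constants $K$ and $\nu$. Note that $S_1-S_0$ is bounded, because $2\gamma>1$. In the coefficient of $|w|^2$ the terms $\partial_r\Phi$ cancel when $S=S_1$, and we find
\[
q_2+|k|^2-|k|^2|\nabla S_1|^2=2K|k|^2r^{-2\gamma}+O(r^{-2\gamma})+O(K^2r^{-3\gamma}).
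\]
Here the implicit constants do not depend on $K\geq1$. Fix $K$ large and then $R_0\geq2$ large, both depending only on $I$ and $H$. The last expression is then at least $r^{-2\gamma}$ for $r\geq R_0$. Where $S=\nu$ the coefficient is $q_2+|k|^2$, which obeys the same lower bound after increasing $R_0$. We may assume that $R_1\geq R_0+1$, and we take $\nu$ so large that $S=S_1$ for $r\leq R_1+1$.

Now let $\zeta=\chi(r-R_0)$ and $w=\zeta u$, and let $X^2$ denote the right side of \eqref{agmon}. For $r\leq R_1$ the weight $e^{\sigma S}$ is comparable to $|e^{-i\psi_k}|$, and $|\nabla\psi_k-k\nabla S|+|Q|\lesssim r^{-\gamma}$. Hence
\begin{equation}\label{X}
\int_{r\leq R_1}\big(|\nabla(\zeta v)|^2+r^{-2\gamma}|\zeta v|^2\big)\lesssim X^2.
\end{equation}
On the other hand, $(H-k^2)w=\zeta f-2\zeta'\partial_ru-\zeta''u$. Using $\overline{e^{i\psi_k}}e^{2\sigma S_0}=e^{-i\psi_k}$ and \eqref{X}, we get
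\[
|\la\zeta f,e^{2\sigma S}w\ra|=\big|\la G_0+\dv G_1,e^{2\sigma(S_1-S_0)}\zeta^2v\ra\big|\lesssim\|G\|_*X.
\]
The other two terms are supported in $R_0\leq r\leq R_0+1$. By \eqref{trivial} they contribute $O(\sigma^{-1}\|G\|_*X)$. Therefore \eqref{agmon} yields $X\lesssim\sigma^{-2}\|G\|_*$. Now \eqref{goal} follows from \eqref{X} for $r\geq R_0+1$, and from \eqref{trivial} for $r\leq R_0+1$.
\end{proof}

\subsection{The spectral measure}
For real $k$ and $\eta>0$, define a seminorm on $H^{-1}$ by
\[
[f]_{k,\eta}^2=\im\la(H-k^2-i\eta)^{-1}f,f\ra=\eta\|(H-k^2-i\eta)^{-1}f\|_{L^2}^2.
\]
This is the Poisson integral of the spectral measure of $f$, up to a factor $\pi$.

\begin{proposition}\label{prop:spec}
We have
\begin{equation}\label{spec}
\limsup_{\eta\to0}\int_I[\Sk_kG]_{k,\eta}^2\,dk\lesssim\|G\|_*^2.
\end{equation}
If $G$ is supported in $\{r<2^\ell\}$, with $\ell$ a positive integer, then also
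\begin{equation}\label{max}
\limsup_{\eta\to0}\int_I\max_{J\in\mathbb{Z}}\,[\Sk_k(\one_{r\geq J}G)]_{k,\eta}^2\,dk\lesssim\ell^2\|G\|_*^2.
\end{equation}
\end{proposition}

\begin{proof}
Let $\alpha'=\alpha/2$, $\beta'=2\beta$ and $\varpi(k)=(k-\alpha')^2(\beta'-k)^2$. The function
\[
\mathcal F_\eta(k)=\la(H-k^2-i\eta)^{-1}\Sk_kG,\Sk_{\bar k}G\ra
\]
is holomorphic near the rectangle $[\alpha',\beta']+i[0,1]$. On the bottom side its imaginary part is $[\Sk_kG]^2_{k,\eta}\geq0$. Let $\Gamma$ be the union of the other three sides. By Cauchy's theorem,
\[
\int_I[\Sk_kG]_{k,\eta}^2\,dk\lesssim\im\int_{\alpha'}^{\beta'}\varpi\mathcal F_\eta\,dk\leq\int_\Gamma|\varpi\mathcal F_\eta|\,|dk|.
\]
On $\Gamma$ we have $|\varpi|\lesssim(\im k)^2$ and $|\mathcal F_\eta|\leq C_G(\im k)^{-1}$. We may thus let $\eta\to0$ by dominated convergence. Proposition \ref{prop:res}, applied on $[\alpha',\beta']$, gives \eqref{spec}.

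Each interval $[J,2^\ell)$ with $J\geq0$ is a disjoint union of at most $\ell+1$ dyadic intervals of length at least $1$. The integrand in \eqref{max} is therefore at most
\[
(\ell+1)\sum_{\mathcal I}[\Sk_k(\one_{r\in\mathcal I}G)]^2_{k,\eta},
\]
where $\mathcal I$ runs over the finitely many such dyadic subintervals of $[0,2^\ell)$. Now apply \eqref{spec}, and use $\sum_{\mathcal I}\|\one_{r\in\mathcal I}G\|_*^2=(\ell+1)\|G\|_*^2$.
\end{proof}

The next lemma converts these bounds into estimates for the Duhamel integral over the whole line.

\begin{lemma}\label{lem:TT}
Let $k\mapsto f_k\in H^{-1}$ be smooth and supported in $I$, and put $F(s)=\int e^{-isk^2}f_k\,dk$. Then
\[
\Big\|\int_\R e^{isH}F(s)\,ds\Big\|_{H^{-1}}^2\lesssim\limsup_{\eta\to0}\int_I[f_k]_{k,\eta}^2\,dk.
\]
\end{lemma}

\begin{proof}
Since $F$ is a Schwartz function, the left side is the limit as $\eta\to0$ of
\[
\iint e^{-\eta|s-s'|}\la e^{i(s-s')H}F(s),F(s')\ra_{H^{-1}}\,ds\,ds'.
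\]
We have $\int e^{-\eta|\tau|}e^{i\tau(H-\lambda)}d\tau=2\eta((H-\lambda)^2+\eta^2)^{-1}$. By Plancherel's theorem in the variable $\lambda=k^2$, the double integral equals
\[
2\pi\int_I\eta\|(H-k^2-i\eta)^{-1}f_k\|_{H^{-1}}^2\,\frac{dk}k.
\]
The $H^{-1}$ norm is bounded by the $L^2$ norm, and the lemma follows.
\end{proof}

\section{Existence of the wave operators}

In this section we prove Theorem \ref{thm:ex} and Corollary \ref{cor}. We begin with the oscillatory integrals that will be needed.

\begin{lemma}\label{lem:osc}
Let $b\in C_c^\infty(\R)$ be supported in $I$.

\emph{(i)} Suppose that $\|b^{(m)}\|_{L^1}\leq C_mb_0\Lambda^m$ for all $m\geq0$, and that $|r-2tk|\geq d$ on $\supp b$. Then, for every $N$,
\[
\Big|\int e^{i(kr-tk^2)}b\,dk\Big|\leq C_Nb_0\Big(\frac\Lambda d+\frac{|t|}{d^2}\Big)^N.
\]
If $\Lambda\gtrsim r^{1-\gamma}$, the same bound holds with $\psi_k$ in place of $kr$.

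\emph{(ii)} If $t$ is large and $r\lesssim t$, then $\big|\int e^{i(\psi_k-tk^2)}b\,dk\big|\lesssim t^{-1/2}\|b'\|_{L^1}$.

\emph{(iii)} If $b$ is fixed and $r\lesssim t$, then
\[
\int e^{i(\psi_k-tk^2)}b\,dk=\Big(\frac\pi{it}\Big)^{1/2}e^{ir^2/4t}\Big(e^{-it\Phi/r}\,b\Big(\frac r{2t}\Big)+O(t^{1-2\gamma})\Big).
\]
\end{lemma}

\begin{proof}
Part (i) is repeated integration by parts. For its last assertion, absorb $e^{-i\Phi/2k}$ into the amplitude. Part (ii) is van der Corput's lemma, since the second derivative of the phase is $-2t+O(t^{1-\gamma})$.

For (iii), apply stationary phase with quadratic phase \cite[Lemma 7.7.3]{H2} to the amplitude $e^{-i\Phi/2k}b$, whose $m$-th derivative is $O(t^{m(1-\gamma)})$. After factoring out $t^{-1/2}$, the $j$-th term is $O(t^{j(1-2\gamma)})$. The remainder after $N$ terms is $O(t^{N(1-2\gamma)+1-\gamma})$, and we take $N$ large.
\end{proof}

\subsection{The Duhamel integral}
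The following estimate replaces Cook's criterion.

\begin{proposition}\label{prop:duh}
Let $a$ be smooth and supported in $I$. Let $G$ be a source with $G_0=O(r^{-2\gamma})$ and $G_1=O(r^{-\gamma})$, and put
\[
F(s)=\int e^{-isk^2}a(k)\Sk_kG\,dk.
\]
If $0<\delta<\gamma-1/2$, then for large $T$ and all $t\in[T,2T]$,
\[
\Big\|\int_T^te^{isH}F(s)\,ds\Big\|_{H^{-1}}\lesssim T^{\frac12+\delta-\gamma}.
\]
\end{proposition}

\begin{proof}
Recall that $\nabla\psi_k=k\partial_r-\nabla\Phi/2k$. By \eqref{Sk}, each $H^{-1}$ norm below is bounded by the $L^2$ norm of $|G_0|+|G_1|$ times finitely many integrals of the kind in Lemma \ref{lem:osc}.

Let $G^T$ be the restriction of $G$ to $\alpha T\leq r\leq8\beta T$, so that $\|G^T\|_*\lesssim T^{1/2-\gamma}$. Define $F^T$ from $G^T$. Off this shell, $|r-2sk|\gtrsim r+T$ for $s\in[T,2T]$ and $k\in I$. By Lemma \ref{lem:osc}(i), $\|F(s)-F^T(s)\|_{H^{-1}}=O(T^{-N})$ for such $s$. It is therefore enough to bound $\int_t^\infty e^{isH}F^T(s)\,ds$ uniformly for $t\in[T,2T]$.

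Put $L=T^{1/2+\delta}$, and split the source at the position of the wave at time $t$:
\[
G_k^+=\chi\Big(\frac{\lfloor r\rfloor-2kt}L\Big)G^T,\qquad G_k^-=G^T-G_k^+.
\]
Correspondingly $F^T=F^++F^-$, and
\begin{equation}\label{split}
\int_t^\infty e^{isH}F^T\,ds=\int_\R e^{isH}F^+ds-\int_{-\infty}^te^{isH}F^+ds+\int_t^\infty e^{isH}F^-ds.
\end{equation}
We treat the last two integrals by considering two cases.

$\bullet$ Case 1: $|s-t|\leq2L/\alpha$. The cutoffs have bounded variation in $k$. Lemma \ref{lem:osc}(ii) thus gives $\|F^\pm(s)\|_{H^{-1}}\lesssim T^{-1/2}\|G^T\|_*\lesssim T^{-\gamma}$. The contribution is $O(LT^{-\gamma})$.

$\bullet$ Case 2: $|s-t|\geq2L/\alpha$. We have $r\geq2kt$ on the support of $G_k^+$, and $r\leq2kt+L+1$ on that of $G_k^-$. In both integrals it follows that $|r-2sk|\geq\alpha|s-t|$. We apply Lemma \ref{lem:osc}(i) with $\Lambda=T/L\geq T^{1-\gamma}$ and obtain
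\[
\|F^\pm(s)\|_{H^{-1}}\leq C_N\big(T^{-2\delta}L/|s-t|\big)^N.
\]
The contribution is smaller than any power of $T^{-1}$.

It remains to estimate the first integral on the right of \eqref{split}. Since $\chi$ is monotone, for each $k$ the source $G_k^+$ is a convex combination of the sources $\one_{r\geq J}G^T$, $J\in\mathbb{Z}$. By Lemma \ref{lem:TT} and \eqref{max},
\[
\Big\|\int_\R e^{isH}F^+(s)\,ds\Big\|_{H^{-1}}\lesssim\|G^T\|_*\log T\lesssim T^{\frac12-\gamma}\log T.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:ex}}
We have $\|U(t)\|\leq1$ and $\|U(t)a\|\to\|a\|$. By density and linearity we may assume that $a=a_0(k)h_0(\omega)$, with $a_0$ smooth and supported in some $I$, and $h_0\in C^\infty(Y)$. Define
\begin{equation}\label{Ja}
J_a(t)=\Big(\frac i{2\pi}\Big)^{1/2}\chi(r-2)\int e^{i(\psi_k-tk^2)}a(k,\omega)\,dk.
\end{equation}
By Lemma \ref{lem:osc}, $J_a\in C^1(\R;H^1)$, the norm $\|J_a(t)\|_{H^1}$ stays bounded as $t\to+\infty$, and
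\begin{equation}\label{JU}
\|J_a(t)-U(t)a\|_{L^2}\to0.
\end{equation}
Moreover,
\[
\frac d{dt}e^{itH}J_a(t)=ie^{itH}(H-i\partial_t)J_a(t).
\]
By Lemma \ref{lem:wkb}, $(H-i\partial_t)J_a$ is a sum of four terms of the form treated in Proposition \ref{prop:duh}. Summing over dyadic $T$, we see that $e^{itH}J_a(t)$ is Cauchy in $H^{-1}$. As it is bounded in $H^1$, it converges in $L^2$. By \eqref{JU}, $\Omega a$ exists, and $\Omega$ is an isometry. The intertwining relation follows from the identity $J_a(t+s)=J_{e^{-isk^2}a}(t)$.\qed

\subsection{Proof of Corollary \ref{cor}}
Let $\Phi_0$, $U_0$ and $\Omega_0$ correspond to $V=0$. Then $\Phi_0$ is radial and has a limit at infinity, and $\Omega_0$ preserves each spherical harmonic. On each harmonic, $H_0$ is unitarily equivalent to multiplication by $k^2$ on $L^2(0,\infty)$. An isometry of $L^2(0,\infty)$ that commutes with all $e^{isk^2}$ is multiplication by a unimodular function. Hence $\Omega_0$ is onto.

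We have $U_0(t)a=U(t)(m_ta)$, where
\[
m_t(k,\omega)=\exp\big(i(\Phi-\Phi_0)(2kt,\omega)/2k\big)
\]
converges almost everywhere to a unimodular function $m$. Therefore $e^{itH}e^{-itH_0}\Omega_0a\to\Omega(ma)$ for every $a$.\qed

\section{Construction of the potential}

In this section we work on $\HH^n$, where $Y=\mathbb S^{n-1}$. The potential will be a sequence of weak Bragg reflectors. The $j$-th reflector is tuned to a frequency $k_j(\omega)$, and it is designed so that the reflected wave has a single, very large angular frequency. That wave is turned back by the centrifugal barrier and does not reach the earlier reflectors. The net effect is to multiply the outgoing flux by one factor of a Riesz product. The frequencies $k_j$ are updated by a stochastic approximation scheme in the manner of Robbins--Monro \cite{RM}.

\subsection{The parameters and the flux}
Let $\theta$ be the distance to a pole of $Y$. Choose real functions $h,\tilde h$ of $\theta$ in $C_c^\infty((0,\pi))$, with $\int h^2d\omega=1$ and $\tilde h=1$ on $\supp h$. Fix an integer $p\geq8$ with $p/(p+3)\geq\gamma$, and set
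\[
\eps_j=j^{-p},\quad\Lambda_j=j^{p+1},\quad r_j=j^{p+3},\quad N_j=\tfrac12e^{r_j},\quad s_j(\theta)=\tfrac12\cos(N_j\theta).
\]
Note that $N_{j-1}/N_j\leq e^{-j^2}$. Let $j_0$ be large. In this section, constants may depend on $p$, $n$, $h$ and $\tilde h$, but not on $j_0$. For $j\geq j_0$ define
\[
k_{j_0}=1,\qquad k_{j+1}(\theta)=k_j(\theta)+\frac{8p}j\eps_js_j(\theta).
\]
We let $k$ range over $I=\{|k-1|\leq\eps_{j_0}/2\}$. For large $j_0$, both $k$ and all $k_j$ lie in $[3/4,5/4]$. Put
\[
\xi_j=\frac{k-k_j}{\eps_j},\qquad\mathcal T_j=\frac{\xi_j+s_j+i(1-s_j^2)^{1/2}}{\xi_j+i},\qquad A_j=\prod_{j_0\leq l<j}\mathcal T_l.
\]
Then
\begin{equation}\label{T}
|\mathcal T_j|^2=1+\frac{2s_j\xi_j}{1+\xi_j^2}\in\Big[\frac12,\frac32\Big].
\end{equation}
As a function of $(\xi_j,s_j)$, the logarithm of $\mathcal T_j$ has bounded derivatives of all positive orders. Hence, for $l\leq2$ and all $m$,
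\begin{equation}\label{slow}
|\partial_\theta^lk_j|\lesssim N_{j-1}^l,\qquad|\partial_\theta^l\partial_k^mA_j|\leq C_m(j^CN_{j-1})^l\Lambda_j^m|A_j|.
\end{equation}

\begin{proposition}\label{prop:flux}
If $j_0$ is large enough, then for all $k\in I$ and $j\geq j_0$,
\begin{equation}\label{flux}
\int\tilde h^2|A_j|^2d\omega\lesssim1,\qquad\int_{|k-k_j|<\eps_j}h^2|A_j|^2d\omega\geq\frac12.
\end{equation}
\end{proposition}

\begin{proof}
Write $\mathbb E_jf=\int f\,h^2|A_j|^2d\omega$. Suppose that $f$ is bounded and has bounded derivative. One integration by parts in $\theta$, using \eqref{slow} and $|A_j|^2\leq2^j$, gives
\begin{equation}\label{avg}
\mathbb E_j\big[s_jf(\xi_j)\big]=O(e^{-j}),\qquad\mathbb E_j\big[(s_j^2-\tfrac18)f(\xi_j)\big]=O(e^{-j}).
\end{equation}
By \eqref{T} it follows that $\mathbb E_{j+1}1=\mathbb E_j1+O(e^{-j})$, and so $\mathbb E_j1=1+O(e^{-j_0})$. The same argument with $\tilde h$ in place of $h$ proves the first bound in \eqref{flux}.

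Let $\Psi(\xi)=\chi(2|\xi|-1)$. Since $\xi_{j+1}=(1+1/j)^p(\xi_j-8ps_j/j)$ and $\Psi$ is constant for $|\xi|\geq1$, Taylor's formula gives, uniformly in $\xi_j$,
\[
\Psi(\xi_{j+1})=\Psi(\xi_j)+\frac pj\Psi'(\xi_j)(\xi_j-8s_j)+O(j^{-2}).
\]
Multiply by \eqref{T} and use \eqref{avg}. We obtain
\[
\mathbb E_{j+1}\Psi(\xi_{j+1})=\mathbb E_j\Psi(\xi_j)+\frac pj\,\mathbb E_j\Big[\xi_j\Psi'(\xi_j)\Big(1-\frac2{1+\xi_j^2}\Big)\Big]+O(j^{-2}).
\]
The middle term is nonpositive, because $\xi\Psi'(\xi)$ is nonnegative and supported in $|\xi|\leq1$. As $\Psi(\xi_{j_0})=0$, we conclude that $\mathbb E_j\Psi(\xi_j)\lesssim1/j_0$. Finally, $1-\Psi\leq\one_{|\xi|<1}$, which gives the second bound.
\end{proof}

\subsection{A single reflector}
Fix $j$, and abbreviate
\[
x=r-r_j,\qquad\eps=\eps_j,\qquad\kappa=k_j,\qquad s=s_j,\qquad z=k-\kappa+i\eps.
\]
Thus $\eps\leq|z|$ and $|k-\kappa|\leq|z|$. In this subsection $\kappa\in[3/4,5/4]$ and $s\in[-1/2,1/2]$ are regarded as independent parameters. We use the operators
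\[
\mathcal L=-\partial_x^2-2ik\partial_x,\qquad\mathcal E=s\partial_s-(\tfrac14-s^2)\partial_s^2.
\]
The second one describes $-N_j^{-2}\partial_\theta^2$ acting on functions of $s_j$.

We first describe the wave near the centrifugal barrier. Let
\[
\mathcal K_k(x)=\frac{2^{1-ik}}{\Gamma(ik)}K_{ik}(e^{-x}),
\]
where $K_{ik}$ is the modified Bessel function. It solves $-\mathcal K_k''+e^{-2x}\mathcal K_k=k^2\mathcal K_k$, and it is $O(\exp(-e^{-x}/2))$ for $x\leq0$, together with its derivatives in $x$ and $k$. As $x\to+\infty$,
\[
\mathcal K_k(x)=e^{ikx}+\tau(k)e^{-ikx}+O(e^{-2x}),\qquad\tau(k)=2^{-2ik}\frac{\Gamma(-ik)}{\Gamma(ik)}.
\]
This expansion may be differentiated, and $|\tau|=1$. Since $\mathcal Es=s$, the function
\begin{equation}\label{wL}
w^L=1+\frac{\eps s}ze^{-ikx}\mathcal K_k(x)\qquad\text{satisfies}\qquad(\mathcal L+e^{-2x}\mathcal E)w^L=0.
\end{equation}

The reflector itself has a rational dependence on $k$, like the potentials of Bargmann \cite{Ba}. Put $\lambda=(1-s^2)^{1/2}$ and $d(y)=\lambda\cosh2\lambda y+\sinh2\lambda y$, and define for $y\geq0$
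\[
P(y)=s-i+\frac{i\,d'(y)}{2d(y)},\qquad B(y)=\frac{s\lambda\,e^{2isy}}{d(y)}.
\]
Direct differentiation shows that
\begin{equation}\label{ode}
P'=-2i|B|^2,\qquad B'=2i(P+i)B,\qquad P(0)=B(0)=s.
\end{equation}
The functions $B$ and $P-(s-i+i\lambda)$ are $O(e^{-y})$, with all their derivatives in $y$ and $s$.

Define the real phase $\varphi$ by $e^{-i\varphi}=\tau(\kappa)e^{-2i\kappa x}$. With $P$ and $B$ evaluated at $y=\eps x$, set
\[
V^0=4\kappa\eps\big(\bar Be^{i\varphi}+Be^{-i\varphi}\big),\qquad w^0=1+\frac\eps z\big(P+Be^{-i\varphi}\big).
\]
The function $V^0$ is real and does not depend on $k$. From \eqref{ode} we compute
\[
\mathcal L\Big(\frac\eps zP\Big)=-\frac{4\kappa\eps^2}z|B|^2+O(\eps^2),
\]
\[
\mathcal L\Big(\frac\eps zBe^{-i\varphi}\Big)=-4\kappa\eps B\Big(1+\frac\eps zP\Big)e^{-i\varphi}+O(\eps^2).
\]
These cancel two of the terms in $V^0w^0$, and there remains
\[
(\mathcal L+V^0)w^0=4\kappa\eps\bar B\Big(1+\frac\eps zP\Big)e^{i\varphi}+\frac{4\kappa\eps^2}zB^2e^{-2i\varphi}+O(\eps^2).
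\]
Both displayed terms are non-resonant, since $\mathcal Le^{im\varphi}=4\kappa m(m\kappa+k)e^{im\varphi}$. We remove them by adding a corrector of size $O(\eps)$:
\[
w^R=w^0-\frac{\eps\bar B}{k+\kappa}\Big(1+\frac\eps zP\Big)e^{i\varphi}-\frac{\eps^2B^2}{2z(2\kappa-k)}e^{-2i\varphi}.
\]
For $x\geq0$ we then have
\begin{equation}\label{wR}
(\mathcal L+V^0)w^R=O(\eps^2),\qquad w^R=\mathcal T_j+O(e^{-\eps x}).
\end{equation}
The second relation may be differentiated in $x$.

The two solutions match for $j\leq x\leq j+1$. There $P$ and $B$ are $s+O(j\eps)$, while $\tau(k)e^{-2ikx}-e^{-i\varphi}$ and its $x$-derivative are $O(j|k-\kappa|)$. Consequently,
\begin{equation}\label{match}
|w^R-w^L|+|\partial_x(w^R-w^L)|\lesssim j\eps,\qquad j\leq x\leq j+1.
\end{equation}

\subsection{The approximate eigenfunctions}
Let $\mathcal J_j=[r_j-j-1,\,r_{j+1}-j-2)$. These intervals partition a half-line, and their lengths are comparable to $j^{p+2}$. On $\mathcal J_j$, put
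\[
\chi_1=\chi(x+j+1),\qquad\chi_2=\chi(x-j),\qquad\chi_3=\chi(x-\Lambda_j),
\]
\[
w_j=(1-\chi_1)+(\chi_1-\chi_2)w^L+(\chi_2-\chi_3)w^R+\chi_3\mathcal T_j,
\]
and define
\begin{equation}\label{uk}
V=\tilde h\,(\chi_2-\chi_3)V^0,\qquad u_k=h\,e^{ikr}A_jw_j.
\end{equation}
Before the first interval, let $V=0$ and $u_k=\chi(r-2)h\,e^{ikr}$.

Near the two ends of $\mathcal J_j$, the function $w_j$ equals $1$ and $\mathcal T_j$ respectively. Hence $u_k$ is smooth. The potential $V$ is smooth and real. On $\mathcal J_j$ it satisfies $|V|\lesssim\eps_j\lesssim r^{-p/(p+3)}\leq r^{-\gamma}$.

\begin{proposition}\label{prop:quasi}
Let $f_k=(H-k^2)u_k$. For $k\in I$ and $j\geq j_0$,
\begin{equation}\label{resid}
\|f_k\|_{L^2(\mathcal J_j\times Y)}\lesssim j\eps_j.
\end{equation}
Moreover, on $\mathcal J_j\times Y$ and for every $m\geq0$,
\begin{equation}\label{symb}
|\partial_k^m(e^{-ikr}u_k)|+|\partial_k^m(e^{-ikr}f_k)|\leq C_m\Lambda_j^m|\tilde hA_j|.
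\end{equation}
\end{proposition}

\begin{proof}
In our representation,
\[
e^{-ikr}(H-k^2)e^{ikr}=\mathcal L+V-\frac{\partial_\theta^2+(n-2)\cot\theta\,\partial_\theta-\rho(\rho-1)}{\sinh^2r}
\]
on functions of $(r,\theta)$. Derivatives of $w_j$ in $s$ are bounded, and derivatives in $\kappa$ are $O(j^C)$. By \eqref{slow}, each angular term in which fewer than two derivatives fall on $s_j$ is therefore at most
\[
Cj^Ce^{-2r}N_jN_{j-1}|\tilde hA_j|\lesssim j^Ce^{2j-j^2}|\tilde hA_j|.
\]
Also $N_j^2/\sinh^2r=e^{-2x}(1+O(e^{-2r}))$. Thus
\begin{equation}\label{red}
e^{-ikr}f_k=hA_j\mathcal R_j+O(e^{-j}|\tilde hA_j|),\qquad\mathcal R_j=(\mathcal L+V+e^{-2x}\mathcal E)w_j.
\end{equation}
We estimate $\mathcal R_j$ on $\supp h$, where $\tilde h=1$. For $x\geq j$ the term $e^{-2x}\mathcal Ew_j$ is $O(e^{-2j})$. There are five ranges to consider.

$\bullet$ For $x\leq-j$, the decay of $\mathcal K_k$ gives $\mathcal R_j=O(e^{-j})$.

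$\bullet$ For $|x|\leq j$, we have $\mathcal R_j=0$ by \eqref{wL}.

$\bullet$ For $j\leq x\leq j+1$, the functions $\mathcal Lw^L$, $\mathcal Lw^R$ and $V$ are all $O(\eps_j)$. Hence $\mathcal R_j=O(j\eps_j)$ by \eqref{match}.

$\bullet$ For $j+1\leq x\leq\Lambda_j$, we have $\mathcal R_j=O(\eps_j^2)$ by \eqref{wR}.

$\bullet$ For $x\geq\Lambda_j$, we have $\eps_jx\geq j$. Hence $V$ and $\mathcal R_j$ are $O(e^{-j})$, by the decay of $B$ and \eqref{wR}.

Integrating in $r$ and using the first bound in \eqref{flux}, we obtain \eqref{resid}.

For \eqref{symb}, note that $w_j$, its $x$-derivatives and $e^{-2x}\mathcal Ew_j$ are bounded. Each $k$-derivative of these functions costs at most a factor $C\eps_j^{-1}$. Each $k$-derivative of $A_j$ costs a factor $C\Lambda_j$, by \eqref{slow}. The remainder in \eqref{red} is a sum of products of the same kind and obeys the same rule.
\end{proof}

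\section{Proof of Theorem \ref{thm:inc}}

In this section we show that the potential \eqref{uk} has the required properties. The number $j_0$ is now fixed.

\subsection{The M\o ller wave operator}
By the maximum principle,
\[
\|(1-\Delta')^{-1}V-V\|_{L^\infty(Y)}\leq\|\Delta'V\|_{L^\infty(Y)}\lesssim e^{-j},\qquad r\in\mathcal J_j.
\]
One integration by parts against $e^{\pm i\varphi}$ shows that the integral of $V$ over any subinterval of $\mathcal J_j$ is $O(\eps_j)$. Also, $\Delta r-2\rho$ is radial and decays exponentially. Therefore $\Phi(r,\cdot)$ converges uniformly as $r\to\infty$. By Corollary \ref{cor}, $\mathcal W$ exists and has the same range as $\Omega$.

\subsection{A new channel}
For $b\in C_c^\infty(\R)$ supported in $I$, define
\[
v_b(t)=\int e^{-itk^2}b(k)u_k\,dk,\qquad F_b(t)=(H-i\partial_t)v_b=\int e^{-itk^2}b(k)f_k\,dk.
\]
Outside the cone $\mathcal C=\{t\leq r\leq3t\}$ we have $|r-2tk|\gtrsim r+|t|$ for $k\in[3/4,5/4]$. On $\mathcal J_j$ we have $\Lambda_j\lesssim r^{1-2/(p+3)}$. Hence Lemma \ref{lem:osc}(i), \eqref{symb} and \eqref{flux} give, for every $N$,
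\begin{equation}\label{cone}
\|v_b(t,r,\cdot)\|_{L^2(Y)}+\|F_b(t,r,\cdot)\|_{L^2(Y)}\leq C_{N,b}(r+|t|)^{-N}\quad\text{outside }\mathcal C.
\end{equation}
The same holds for the $t$-derivatives. Thus $v_b\in C^1(\R;L^2)$ and $Hv_b\in C(\R;L^2)$. Since $H$ is essentially self-adjoint on $C_c^\infty$, $v_b(t)$ belongs to its domain.

We shall use Plancherel's theorem in the form
\begin{equation}\label{planch}
\int_\R\Big|\int_0^\infty e^{-itk^2}c(k)\,dk\Big|^2dt=\pi\int_0^\infty|c(k)|^2\frac{dk}k.
\end{equation}
In $\mathcal C$, the condition $r\in\mathcal J_j$ forces $0\leq t\leq r_{j+1}$. By \eqref{cone}, the Cauchy--Schwarz inequality, \eqref{planch} and \eqref{resid},
\[
\int_\R\|F_b(t)\|_{L^2}\,dt\leq C_b\Big(1+\sum_{j\geq j_0}r_{j+1}^{1/2}\,j\eps_j\Big)\leq C_b'\sum_{j\geq1}j^{(5-p)/2}<\infty.
\]
It follows that the limit
\[
\phi_b=\lim_{t\to+\infty}e^{itH}v_b(t)
\]
exists, and that $e^{-isH}\phi_b=\phi_{e^{-isk^2}b}$.

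By \eqref{symb} and \eqref{flux}, $\|\one_{r\leq R}u_k\|_{L^2}^2\lesssim R$. Using \eqref{cone} and \eqref{planch} again,
\[
\|\phi_b\|^2=\lim_{T\to\infty}\frac1T\int_0^T\|v_b(t)\|^2dt\leq\limsup_{T\to\infty}\frac1T\int_\R\|\one_{r\leq3T}v_b(t)\|^2dt\lesssim\|b\|_{L^2}^2,
\]
with a constant independent of $b$. So $b\mapsto\phi_b$ extends to a bounded operator on $L^2(I)$ that intertwines $k^2$ with $H$. In particular $\phi_b\in\Hac(H)$, and the spectral measure of $\phi_b$ is supported in $\{k^2:k\in I\}$.

\subsection{The new channel is not in the range}
Suppose that $\phi_b=\Omega a$, with $b$ smooth as above. We claim that $b=0$. Since such $b$ form an infinite-dimensional space, this will prove the theorem.

By intertwining, $a$ is supported in $I\times Y$. Given $\delta>0$, choose a finite sum $a'$ of smooth products $a_0(k)h_0(\omega)$, supported in $[3/4,5/4]\times Y$, with $\|a-a'\|\leq\delta$. By \eqref{Ja},
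\[
J_{a'}(t)=\int e^{-itk^2}\tilde u_k\,dk,
\]
where $\tilde u_k(r,\omega)$ is bounded uniformly in $k$, $r$ and $\omega$. By Lemma \ref{lem:osc}(i), $J_{a'}$ also decays rapidly outside $\mathcal C$. Furthermore, $\|v_b(t)-J_{a'}(t)\|\to\|\Omega(a-a')\|\leq\delta$ as $t\to+\infty$. Hence \eqref{planch} and \eqref{cone} give, as $R\to\infty$,
\begin{equation}\label{close}
\begin{split}
\int\|\one_{r\leq R}(b(k)u_k-\tilde u_k)\|^2dk&\leq\int_0^R\|v_b(t)-J_{a'}(t)\|^2dt+O(1)\\
&\leq(\delta^2+o(1))R.
\end{split}
\end{equation}

Let $\mathcal J_j'$ be the part of $\mathcal J_j$ on which $r\geq r_j+\Lambda_j+1$. There we have $u_k=h\,e^{ikr}A_{j+1}$. Since $|\mathcal J_j\setminus\mathcal J_j'|=o(|\mathcal J_j|)$ and $|\mathcal J_j|=o(r_j)$, the union of the $\mathcal J_j'$ has density one in the half-line. Consider
\[
\Sigma_R=\bigcup_{j\geq j_0}\big\{(k,r,\omega):\ k\in I,\ r\in\mathcal J_j',\ r\leq R,\ |k-k_{j+1}(\theta)|<\eps_{j+1}\big\}.
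\]
Because $\eps_j\to0$, this set has measure $o(R)$. As $\tilde u_k$ is bounded, $\int_{\Sigma_R}|\tilde u_k|^2=o(R)$. On the other hand, the second bound in \eqref{flux} gives
\[
\int_{\Sigma_R}|b(k)u_k|^2\geq\Big(\frac12-o(1)\Big)R\,\|b\|_{L^2}^2.
\]
Comparing these with \eqref{close}, we find $\|b\|_{L^2}^2\leq2\delta^2$. Since $\delta$ is arbitrary, $b=0$. The proof of Theorem \ref{thm:inc} is complete.\qed

\end{document}
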